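\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}

\begin{document}
\title{Torsion in skein algebras of non-Haken $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
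The Kauffman bracket skein module of a closed non-Haken $3$-manifold $M$ is conjectured to be free over $\Z[A^{\pm1}].$ We prove that its specializations and its completions at $A=\pm1$ are free after inverting $2,$ and that there is no need to invert $2$ if $H_1(M,\Z)$ has odd order. The main step shows that the $SL_2$-character scheme of any closed oriented $3$-manifold is flat over $\Z$ at each isolated character of odd characteristic.
\end{abstract}

\section{Introduction}

Consider a commutative ring $R$ and a unit $A\in R.$ The Kauffman bracket skein module $\cS(M,R,A)$ of an oriented $3$-manifold $M$ is generated over $R$ by the isotopy classes of framed unoriented links in $M,$ the empty one included, subject to
$$L_\times=AL_0+A^{-1}L_\infty,\qquad L\cup\bigcirc=-(A^2+A^{-2})L.$$
All $3$-manifolds in this paper are closed, connected and oriented. We call $M$ {\em non-Haken} if it is irreducible and has no two-sided incompressible surface.

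Torsion in skein modules is expected to come from essential surfaces only. Przytycki conjectured that $\cS(M,\Z[A^{\pm1}],A)$ is torsion free when $M$ is non-Haken, see \cite[Ch.~4]{Oh}. In its present form the conjecture says that this module is finitely generated \cite{DKS} and free \cite{BD}. It has been checked by computation for lens spaces \cite{HP} and for a few other families, for example in \cite{Mr}. The general results of \cite{DKS, De} concern dimensions over $\Q(A)$ and over $\C,$ or hold modulo all but finitely many primes. They do not exclude torsion at any given prime. The question is already nontrivial for $A=-1,$ where it concerns the following ring.\vspace{.15in}

\noindent{\bf Definition} {\em The skein algebra $\cS(\pi,R)$ of a group $\pi$ is the commutative $R$-algebra with generators $x_g,$ $g\in\pi,$ and relations $x_e=2,$ $x_gx_h=x_{gh}+x_{gh^{-1}}.$}\vspace{.15in}

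One has $\cS(M,R,-1)\simeq\cS(\pi_1(M),R),$ and $\cS(\pi,\C)$ is the coordinate ring of the $SL_2(\C)$-character scheme of $\pi,$ see \cite{Bu, PS}. Przytycki and Sikora ask in \cite[Sec.~3]{PS} when $\cS(\pi,R)$ is a free module. They prove that it is for abelian groups, free groups, surface groups and the groups of $(2,2k+1)$-torus knots. Our first result deals with all non-Haken manifolds. Put
$$\nu(M)=\dim_\C\cS(\pi_1(M),\C),\qquad
\Z_M=\begin{cases}\Z&\text{if }H_1(M,\Z/2)=0,\\ \Z[\frac12]&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{th1} (Proof in Section \ref{sproofs})
If $M$ is non-Haken then $\cS(\pi_1(M),\Z_M)$ is a free $\Z_M$-module of finite rank $\nu(M).$
\end{theorem}

In particular, the number of $SL_2$-characters of $\pi_1(M),$ counted with multiplicities, is the same over all algebraically closed fields of characteristic other than $2.$ For manifolds with essential surfaces even the dimension of the character variety can depend on the characteristic, \cite{PP, GT}. Theorem \ref{th1} follows from a local statement which needs no assumption on surfaces.

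\begin{theorem}\label{th2} (Proof in Section \ref{sproofs})
Let $M$ be any $3$-manifold, let $S=\cS(\pi_1(M),\Z),$ and let $\fn$ be a maximal ideal of $S$ containing a prime $p.$ Assume that $\fn$ is an isolated point of $\Spec S/pS,$ and that $p$ is odd or $H_1(M,\Z/2)=0.$ Then the local ring $S_\fn$ has no $\Z$-torsion.
\end{theorem}

There is no restriction here on the dimension $\beta$ of $H_1(M,\Z/p)$ for odd $p,$ and this is the source of the difficulty. In characteristic $p$ the unipotent representations form a family of dimension at least $\beta+1,$ for $\beta>0,$ and all of them have the trivial character. So the representation scheme can be far from a complete intersection even over an isolated character.

We do not prove the whole conjecture. Our argument leaves open whether $\cS(\pi_1(M),\Z)$ can have $2$-torsion when $M$ is non-Haken and $H_1(M,\Z)$ has even order. It also says nothing about values of $A$ far from the $4$th roots of $1.$

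\section{Skein modules near $A=\pm1$}

Theorem \ref{th1} extends from the points $A=\pm1$ to their formal neighborhoods.

\begin{theorem}\label{th3} (Proof in Section \ref{sproofs})
Let $M$ be non-Haken and let $\epsilon=\pm1.$ For every $\ell\geq1$ the module
$$\cS(M,\Z_M[A^{\pm1}],A)/(A-\epsilon)^\ell$$
is free of rank $\nu(M)$ over $\Z_M[A]/(A-\epsilon)^\ell.$ The $(A-\epsilon)$-adic completion of $\cS(M,\Z_M[A^{\pm1}],A)$ is free of rank $\nu(M)$ over $\Z_M[[A-\epsilon]].$
\end{theorem}

The proof combines Theorem \ref{th1} with results of Detcherry and Kitaeff at large primes, \cite{De}. For a statement of this kind over $\C[[\hbar]]$ see \cite[Thm.~5.4]{Pe}. Theorem \ref{th3} implies that every torsion element of $\cS(M,\Z_M[A^{\pm1}],A)$ is divisible by all powers of $A-1$ and by all powers of $A+1.$

If $M$ is a rational homology sphere with no $2$-torsion in $H_1(M,\Z)$ then $\cS(M,\Z[i],i)\simeq\cS(\pi_1(M),\Z[i])$ by \cite[Thm.~2]{Si}. Hence Theorem \ref{th1} also gives:

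\begin{corollary}
If $M$ is non-Haken and $H_1(M,\Z)$ has odd order then $\cS(M,\Z[A],A)$ is a free $\Z[A]$-module of rank $\nu(M)$ for each of the four complex numbers $A$ with $A^4=1.$
\end{corollary}

\section{The proofs}\label{sproofs}

We will present $S_\fn,$ or a slightly larger ring, by generators and relations, and show that every syzygy among the relations modulo $p$ comes from an integral one. The integral syzygies are the Koszul syzygies and those given by the $3$-cell of $M.$

We fix the following notation. Let $G=SL_2,$ let $T\subset B$ be its diagonal and upper triangular subgroups, and let $N$ be the normalizer of $T.$ Let $\nabla(n)$ be the $n$-th symmetric power of the standard module. The modules $\fs$ of traceless matrices and $\fg=M_2/\text{scalars}\simeq\nabla(2)$ are dual to each other under the trace form. Also $\Lambda^2\fs\simeq\fg$ and $\Lambda^2\fg\simeq\fs.$ For $r\geq2,$ let $G$ act on $X=G^r$ by conjugation, let $\cO$ be the coordinate ring of $X,$ and let $Q=\cO^G.$ A word $w$ in the letters $a_1,...,a_r$ is regarded as an equivariant map $X\to M_2.$

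A $G$-module is {\em good} if it has a filtration with quotients $\nabla(n).$ We use these standard facts, see \cite{Ja, Do}.

\begin{enumerate}
\item[(A)] Tensor products of good modules are good, $\cO$ and $M_2$ are good, and good modules have no higher cohomology. The $Q$-modules $(M_2^{\otimes t}\otimes\cO)^G$ are finitely generated, and their formation commutes with base change from $\Z.$
\item[(B)] Over $\Z,$ the ring $Q$ is finitely generated by traces of words, and the $Q$-module $(M_2\otimes\cO)^G$ is spanned by words.
\item[(C)] Normalize $T$-weights so that the lower left matrix entry, as a function, has weight $2.$ If ${\cal W}$ is an equivariant sheaf on $\PP^1=G/B$ with fiber $W,$ then $H^q_G(\PP^1,{\cal W}(m))$ is the weight $m$ part of $H^q(\Ga,W).$ It vanishes if all weights of $W$ are less than $m+2q,$ because normalized $q$-cochains on $\Ga$ have weights $\leq-2q.$
\end{enumerate}

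In the first two lemmas we work over an algebraically closed field $k.$

\begin{lemma}\label{l-coh}
\begin{enumerate}
\item[(1)] $\Sym^j\fg$ is good.
\item[(2)] If $W'$ is good and $W$ is finite dimensional with even weights $\leq2w,$ then $H^q(G,\cO\otimes W'\otimes W)=0$ for $q>w.$
\end{enumerate}
\end{lemma}

\begin{proof}
The equation of the Veronese conic gives exact sequences
$0\to\Sym^{j-2}\fg\to\Sym^j\fg\to\nabla(2j)\to0,$ which prove (1). In (2) we may assume that $W$ is simple of highest weight $2w.$ Then $W$ embeds in $\nabla(2w),$ the quotient has weights $\leq2w-2,$ and we use induction on $w.$
\end{proof}

The next lemma is a depth estimate for modules of covariants; compare \cite[App.~A]{RSV}. The variety $\widetilde X$ in its proof is a version of the Brauer--Severi scheme of \cite{VdB}.

\begin{lemma}\label{l-depth}
If $W$ is a finite dimensional good module with even weights $\leq2w,$ then $(\cO\otimes W)^G$ has depth at least $3r-3-w$ at every maximal ideal $\fm$ of $Q.$
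\end{lemma}

\begin{proof}
By (A) we may assume that $W=\nabla(2w).$ Let $L$ be the line bundle $\cO(1)$ on $\PP^1\times X.$ The expressions $f_i=\det(v,a_iv)$ are invariant sections of $L^2.$ Their common zero set $Z$ consists of the points where $v$ is a common eigenvector, and these points are unstable. So the semistable locus is the union of the sets $\{f_i\ne0\}.$ On $\{f_i\neq 0\}$ the basis $v,a_iv$ trivializes the action of $PGL_2,$ with quotient ${\mathbb A}^1\times G^{r-1}.$ Therefore the GIT quotient $\widetilde X$ is smooth of dimension $3r-2,$ projective over $\Spec Q,$ and covered by $r$ affine open sets. Even powers of $L$ descend to $\widetilde X,$ and $\omega_{\widetilde X}=L^{-2}.$

Over the base point of $\PP^1,$ the set $Z$ is cut out by the lower left entries $y_1,...,y_r$ of $a_1,...,a_r.$ The ring $\cO/(y_1,...,y_r)$ has weights $\leq0,$ so the only nonzero local cohomology module $H^r_{(y_1,...,y_r)}(\cO)$ has weights $\leq-2r.$ By (C), the equivariant cohomology of $L^m$ with supports in $Z$ vanishes for $m>-2r.$ Hence, for even $m>-2r,$
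\begin{equation}\label{e-window}
R\Gamma(\widetilde X,L^m)=R\Gamma\bigl(G,\cO\otimes R\Gamma(\PP^1,\cO(m))\bigr).
\end{equation}
In particular $R\Gamma(\widetilde X,L^{2w})=(\cO\otimes W)^G.$ By Grothendieck duality for $\widetilde X\to\Spec Q$ and local duality, $H^i_\fm((\cO\otimes W)^G)$ is Matlis dual to $H^{3r-2-i}(\widetilde X,L^{-2w-2})_\fm.$

It remains to see that $H^q(\widetilde X,L^{-2w-2})=0$ for $q>w+1.$ If $w\geq r-1$ this follows from the affine cover. If $w\leq r-2$ then (\ref{e-window}) identifies this group with $H^{q-1}(G,\cO\otimes\nabla(2w)^*),$ which vanishes by Lemma \ref{l-coh}(2).
\end{proof}

We now return to $\Z$ and to the setting of Theorem \ref{th2}. By a theorem of Gonz\'alez-Acu\~na (see \cite{Wi}), $\pi=\pi_1(M)$ has a presentation $\langle a_1,...,a_r\mid b_1,...,b_r\rangle$ such that
\begin{equation}\label{e-artin}
(b_1a_1b_1^{-1})\cdots(b_ra_rb_r^{-1})=a_1\cdots a_r
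\end{equation}
in the free group. Adding a generator which is also a relator, we may assume that $r\geq2.$ The skein algebra of a free group over $\Z$ is torsion free, and over $\C$ it is $Q\otimes\C$ \cite[Thm.~3.6 and Sec.~7]{PS}. By (B) it is therefore equal to $Q.$ Consequently
\begin{equation}\label{e-S}
S=Q/\bigl(\tr(wb_i)-\tr(w)\bigr),
\end{equation}
where $w$ runs over all words and $i=1,...,r.$ A point of $\Spec S$ over an algebraically closed field is the character of a semisimple representation of the free group. The equations in (\ref{e-S}) force this representation to send each $b_i$ to $1,$ so it is a character of $\pi.$

One case of Theorem \ref{th2} has to be treated separately.

\begin{lemma}\label{l-triv}
If $p=2,$ $H_1(M,\Z/2)=0$ and $x_g\in\fn$ for all $g,$ then $S_\fn$ has no $\Z$-torsion.
\end{lemma}

\begin{proof}
We have $x_{gh^2}+x_g=x_{gh}x_h\in\fn^2,$ and $\pi$ is generated by squares. Hence every $x_g$ lies in $(2)+\fn^2,$ and the maximal ideal of $S_\fn$ is generated by $2.$ The trivial representation shows that $2$ is not nilpotent. So $S_\fn$ is a discrete valuation ring of characteristic $0.$
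\end{proof}

In all other cases there is a word whose trace is not in $\fn.$ Let $Y$ be this word divided by its trace; for odd $p$ we take $Y=\frac12.$ From now on $Q$ is localized at the preimage of $\fn,$ and $\cO$ and $X$ are localized accordingly. Thus $Y$ is an invertible equivariant matrix with $\tr Y=1.$ For $\xi\in\fg$ put $\tilde\xi=\xi-\tr(Y\xi)\in M_2\otimes\cO.$ The map $\xi\mapsto\tilde\xi$ makes $\fg\otimes\cO$ a direct summand of $M_2\otimes\cO,$ and $\xi\mapsto Y\tilde\xi$ is an equivariant isomorphism
\begin{equation}\label{e-iso}
\fg\otimes\cO\simeq\fs\otimes\cO.
\end{equation}

Let $E=(\fs\otimes\cO)^r.$ Define equivariant maps $s:E\to\cO$ and $z:\fg\otimes\cO\to E$ by
$$s(e_1,...,e_r)=\sum_i\tr(e_ib_i),\qquad z(\xi)=\bigl([a_i,v_i\tilde\xi u_i]\bigr)_{i=1,...,r},$$
where $[a,b]=ab-ba$ and
$$u_i=\prod_{j<i}b_ja_jb_j^{-1},\qquad v_i=b_i^{-1}(a_1\cdots a_i)^{-1}.$$
Write the difference of the two sides of (\ref{e-artin}) as a telescoping sum and multiply it on the right by $(a_1\cdots a_r)^{-1}.$ This gives $\sum_iu_i[b_i,a_i]v_i=0.$ Taking the trace against $\tilde\xi$ we get $s\circ z=0.$ So there is a complex
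\begin{equation}\label{e-complex}
(\Lambda^2E)^G\oplus(\fg\otimes\cO)^G\stackrel{(\iota_s,z)}{\longrightarrow}E^G\stackrel{s}{\longrightarrow}Q,
\end{equation}
in which $\iota_s$ is the Koszul differential. Let $S'=Q/s(E^G).$

\begin{lemma}\label{l-Sprime}
$S_\fn$ is isomorphic to a subring of $S',$ and $S'/pS'$ has finite length.
\end{lemma}

\begin{proof}
Put $\varepsilon_i=\tr(Yb_i).$ For any equivariant matrix $e,$ the matrix $e-\tr(e)Y$ is traceless, so $\tr(eb_i)=\tr(e)\varepsilon_i$ in $S'.$ By (B) and (\ref{e-S}),
$$S_\fn=S'/(\varepsilon_1-1,...,\varepsilon_r-1).$$
Taking $e=1$ gives $\tr b_i=2\varepsilon_i,$ and so $\tr(Yb_i^{-1})=\tr b_i-\varepsilon_i=\varepsilon_i.$ Taking $e=Yb_i^{-1}$ now gives $\varepsilon_i^2=1.$ If $p$ is odd then $\varepsilon_i+1$ is a unit, and $S'=S_\fn.$

Let $p=2.$ The parities of the degrees in $a_1,...,a_r$ grade the ring of invariants by $(\Z/2)^r.$ If $f=\sum f_h$ is the decomposition into homogeneous parts, then $f^2\equiv\sum f_h^2$ mod $2,$ and $\sum f_h^2$ has degree $0.$ Hence $\fn$ is the only prime over its contraction to degree $0,$ and the grading passes to the localization and to $S'.$ The element $\varepsilon_i$ is homogeneous, and its degree is the class of $b_i.$ These classes form a basis of $(\Z/2)^r,$ since $H_1(M,\Z/2)=0.$ Therefore $S'=S'_0[\varepsilon_1,...,\varepsilon_r]/(\varepsilon_i^2-1)$ and $S_\fn\simeq S'_0.$

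In both cases $S'$ is a finite module over a copy of $S_\fn,$ and $S_\fn/pS_\fn$ has finite length by assumption.
\end{proof}

We now pass to $k=\overline\F_p$ and localize $Q\otimes k$ at a character $x$ lying over $\fn.$ We keep the names $Q,\cO,X,E$ for the resulting objects, and we write $\fm$ for the maximal ideal of $Q.$ By Lemma \ref{l-Sprime}, the ideal $s(E^G)$ is $\fm$-primary.

If $\tr^2w=4$ at $x$ for all words $w,$ then by Kolchin's theorem $x$ is the character of a homomorphism $\chi:\pi\to\{\pm1\}.$ For $p=2$ this is the case of Lemma \ref{l-triv}. For odd $p,$ the automorphism $x_g\mapsto\chi(g)x_g$ of $S$ moves $x$ to the trivial character. So we may assume that one of the following holds:
\begin{enumerate}
\item[(I)] $p$ is odd and $x$ is the trivial character; or
\item[(II)] there is a word $w_0$ such that $\tr^2w_0-4$ is a unit in $Q.$
\end{enumerate}

\begin{theorem}\label{main}
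Over $k,$ in both cases (I) and (II), the complex (\ref{e-complex}) is exact at $E^G.$
\end{theorem}

The proof takes five lemmas. It uses a construction familiar from Tate homology over complete intersections \cite{AB}. The pairs of a representation and a commuting element of $\fg$ which appear below are those of the theory of singular support \cite{AG}.

Let $\PP$ be the plane of lines in $\fg,$ so that $H^0(\PP,\cO(j))=\Sym^j\fs.$ Regard $z$ as a section of $E(1)$ on $\PP\times X.$ Since $s\circ z=0,$ we have a complex of equivariant sheaves
$$D=\bigoplus_{0\leq i\leq3r,\ j\in\Z}\Lambda^iE(j),\qquad d=\iota_s+z\wedge,$$
where $\Lambda^iE(j)$ denotes $(\Lambda^iE)\otimes\cO(j)$ and has homological degree $i-2j.$ The operator $z\wedge$ preserves $c=j-i,$ and $\iota_s$ raises $c$ by one. So $D$ is the union of the subcomplexes $\{c\geq c_0\},$ each of which vanishes in large degrees. By the hyperhomology of $D,$ and of the complexes derived from it, we mean the direct limit of the $G$-equivariant hyperhomology of these subcomplexes. An $H^q$ of a term of degree $n$ contributes to degree $n-q.$ We denote the hyperhomology of $D$ by $\TT_*.$

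\begin{lemma}\label{l-top}
For all $j\geq0,$ the complex $((\Lambda^\bullet E\otimes\Sym^j\fs)^G,\iota_s)$ has no homology in degrees $i>3+j.$
\end{lemma}

\begin{proof}
$\Lambda^iE$ is a direct sum of modules $\cO\otimes\Lambda^{i_1}\fs\otimes...\otimes\Lambda^{i_r}\fs$ with $\sum i_t=i.$ At most $3r-i$ of the numbers $i_t$ are equal to $1$ or $2.$ By (\ref{e-iso}) and Lemma \ref{l-coh}(1), $\Lambda^iE\otimes\Sym^j\fs$ is therefore isomorphic to $\cO\otimes W,$ with $W$ good of even weights $\leq2(3r-i+j).$ By Lemma \ref{l-depth}, the $i$-th term of our complex has depth at least $i-3-j.$

The homology of the complex is killed by $s(E^G),$ so it has finite length. It is thus unchanged by applying $R\Gamma_\fm.$ After this, the $i$-th term lives in homological degrees at most $i-(i-3-j)=3+j.$
\end{proof}

\begin{lemma}\label{l-reduce}
If $\TT_5=0$ then (\ref{e-complex}) is exact at $E^G.$
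\end{lemma}

\begin{proof}
Push $D$ forward along $\PP.$ The sheaves $H^0$ form the complex $K^+=\bigoplus_{j\geq0}\Lambda^iE\otimes\Sym^j\fs.$ We have $H^2(\PP,\cO(-3-l))=\Gamma^l\fg,$ the $l$-th divided power. So the sheaves $H^2$ form, up to a shift by $4,$ the complex $K=\bigoplus_{l\geq0}\Lambda^iE\otimes\Gamma^l\fg$ graded by $i+2l.$ This gives an exact sequence of equivariant hyperhomology groups
$$\TT_5\to H_1(K)\to H_4(K^+).$$
The terms of $K^+$ have no higher $G$-cohomology. Filter $K^+$ by $j.$ The $j$-th piece contributes to degree $4$ through its homology in degree $i=4+2j,$ which vanishes by Lemma \ref{l-top}. Hence $H_4(K^+)=0,$ and so $H_1(K)=0.$

The group $H^q(G,\Lambda^iE\otimes\Gamma^l\fg)$ vanishes for $q>0$ if $l\leq1.$ It vanishes for $q>1$ if $l=2,$ by (\ref{e-iso}) and the exact sequence $0\to\Gamma^2\fg\to\fg\otimes\fg\to\Lambda^2\fg\to0.$ It vanishes for $q>l$ in general, by Lemma \ref{l-coh}(2). So higher $G$-cohomology contributes only to degrees $i+2l-q\geq3.$ Therefore $H_1(K)$ is the first homology of $K^G,$ which is the homology of (\ref{e-complex}) at $E^G.$
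\end{proof}

The discriminant $\Delta=\tr^2-4\det$ is an invariant quadratic form on $\fg.$ Multiplication by $\Delta$ is an injective endomorphism of $D$ of degree $-4.$ If $\overline\TT_*$ is the hyperhomology of $D/\Delta D,$ we get exact sequences
\begin{equation}\label{e-les}
\TT_n\to\overline\TT_n\to\TT_{n+3}\stackrel{\Delta}{\longrightarrow}\TT_{n-1}.
\end{equation}
The open set $\{\Delta\neq0\}\subset\PP$ is the orbit $G/N$ of the line through $\xi_0={\rm diag}(1,0).$

\begin{lemma}\label{l-support}
\begin{enumerate}
\item[(1)] The entries of $[a_i,\tilde\xi]$ lie in the ideal generated by the components of $s$ and $z(\xi).$
\item[(2)] $N$-equivariant $\cO$-modules have no higher $N$-cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo the components of $s,$ all the $b_i$ are scalar matrices. Then $u_i=a_1\cdots a_{i-1},$ and the $i$-th component of $z(\xi)$ is $b_i^{-1}a_i^{-1}[a_i,u_i^{-1}\tilde\xi u_i].$ The claim follows by induction on $i.$

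(2) Taking $T$-invariants is exact. The group $N/T=\Z/2$ interchanges the $T$-invariant functions $Y_{11}$ and $Y_{22},$ whose sum is $1.$ Hence every equivariant $\cO^T$-module is cohomologically trivial for $N/T.$
\end{proof}

\begin{lemma}\label{l-ss}
If $n$ is odd then every element of $\TT_n$ is killed by a power of $\Delta.$
\end{lemma}

\begin{proof}
$\TT_*[\Delta^{-1}]$ is the hyperhomology of $D$ on $G/N\times X.$ By Lemma \ref{l-support}(2), it is enough to show that the $\Z/2$-graded complex $(\Lambda^\bullet E,\iota_s+z\wedge),$ with $z=z(\xi_0),$ has no odd homology on $X.$ This complex is contractible wherever $(s,z)\neq0.$ By Lemma \ref{l-support}(1), we only have to consider the local ring of $X$ at a point $t\in T^r$ where $s$ and $z$ vanish.

Split $E=E_+\oplus E_-\oplus E_0$ according to the $T$-weights of $\fs.$ Group the components of $s$ and $z$ into $r$-tuples of functions $s^\pm,z^\pm$ of weight $\pm2$ and $s^0,z^0$ of weight $0.$ The functions $s^\pm,z^\pm,z^0$ vanish on $T^r.$ By Lemma \ref{l-support}(1), the differentials $ds^+,dz^+$ span the $r$-dimensional weight $2$ part of the cotangent space at $t,$ and similarly for weight $-2.$

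Let $\theta$ be a constant $r\times r$ matrix. Conjugation by $\prod_{i,j}(1+\theta_{ij}\,e_i^+\wedge e_j^-),$ where $e^\pm_i$ are the standard bases of $E_\pm,$ preserves parity. It leaves $s$ and $z^0$ unchanged, and it replaces $z^+,z^-$ by $z^++\theta^{\rm t}s^+$ and $z^--\theta s^-,$ up to the sign of $\theta.$ For generic $\theta$ the $2r$ new functions have independent differentials at $t.$ So we may assume that $z^+,z^-$ form a regular sequence which generates the ideal of $T^r.$

Now $z^0$ lies in this ideal. Therefore $z$ lies in a free complement $E'$ of $E_0,$ and its $2r$ coordinates there are $z^+,z^-.$ Our complex becomes the tensor product of $(\Lambda^\bullet E',\iota_s+z\wedge)$ with the Koszul complex of $s^0.$ The cohomology of $z\wedge$ on $\Lambda^\bullet E'$ is concentrated in the top degree $2r.$ Hence the projection of the first factor onto $\Lambda^{2r}E'/(z^+,z^-)\simeq\cO_{T^r,t}$ is a quasi-isomorphism, and $2r$ is even.

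Finally, the zeros of $s^0$ on $T^r$ are zeros of $s,$ so they have character $x.$ There are at most two of them. Thus $s^0$ is a regular sequence in $\cO_{T^r,t},$ and its Koszul homology is concentrated in degree $0.$
\end{proof}

\begin{lemma}\label{l-nil}
$\Delta$ is injective on $\TT_5,\TT_1,\TT_{-3},...$
\end{lemma}

\begin{proof}
By (\ref{e-les}), it is enough to show that $\overline\TT_n=0$ for $n<0$ and that $\TT_2\to\overline\TT_2$ is onto.

Assume (II). A matrix which commutes with a non-scalar matrix of discriminant $0$ has discriminant $0.$ This is impossible for $w_0.$ By Lemma \ref{l-support}(1), $s$ and $z$ have no common zeros on $\{\Delta=0\}\times X,$ and so $D/\Delta D$ is acyclic. The word $w_0$ defines an equivariant map $X\to G/N.$ By Lemma \ref{l-support}(2), applied to its fiber, equivariant sheaves on $X$ have no higher equivariant cohomology. So equivariant cohomology on $\PP\times X$ vanishes above degree $2,$ and $\overline\TT_*=0.$

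Assume (I), and identify $\fg$ with $\fs.$ Let $\cZ\subset\PP\times X$ be the subscheme on which all the $a_i$ commute with $\xi.$ It is described by
$$a_i=\lambda_i+\mu_i\xi,\qquad\lambda_i^2-\mu_i^2\Delta/4=1,$$
where $\mu_i$ is an invariant section of $\cO_\cZ(-1).$ Hence $\cZ$ is smooth over $\PP,$ of codimension $2r$ in $\PP\times X.$ The forms $d\mu_i/\lambda_i$ give an equivariant isomorphism $\omega_{\cZ/\PP}\simeq\cO_\cZ(r).$ So the normal bundle ${\cal N}$ of $\cZ$ has determinant $\cO_\cZ(r).$

The section $z$ vanishes on $\cZ,$ since all the matrices in its definition commute there. At a point $(\xi,1),$ where $1\in X$ is the trivial representation, its derivative along $X$ is $(\delta a_i)\mapsto([\delta a_i,\xi]),$ which has rank $2r.$ So the zero scheme of $z$ agrees with $\cZ$ near $\PP\times\{1\}.$ The locus where these two schemes differ is closed and invariant. Its image in $X$ is closed, invariant and does not contain the closed orbit $\{1\}$ over $x.$ Since $Q$ is local at $x,$ this locus is empty.

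Thus ${\cal N}$ is a subbundle of $E(1)|_\cZ.$ The quotient ${\cal Q}$ has rank $r.$ Its restriction to $\PP\times\{1\}$ is $\cO(2)^r,$ because $[\fs,\xi]=\xi^\perp.$ By the excess formula for Koszul complexes, the cohomology of $z\wedge$ on the part of $D$ with a given $c$ is
$$\det{\cal N}\otimes(\Lambda^t{\cal Q})(c)=(\Lambda^t{\cal Q})(m),\qquad m=c+r,\quad 0\leq t\leq r.$$
This sheaf occurs in $\Lambda^{2r+t}E,$ in homological degree $-2m-t.$

Let $D_t\subset D$ consist of all the terms with $i<2r+t$ and of the $(z\wedge)$-cycles with $i=2r+t.$ Since $\iota_s$ anticommutes with $z\wedge,$ the $D_t$ form a finite filtration of $D$ by subcomplexes. Its $t$-th quotient is quasi-isomorphic to the sum over $m$ of the above sheaves, with zero differential. The same holds for $D/\Delta D,$ with all sheaves restricted to the conic $\{\Delta=0\}.$

The conic is $G/B,$ and $\cO(1)$ restricts to it with degree $2.$ The fiber of $\cZ$ over its base point is the space of $r$-tuples of upper unipotent matrices; the components with some $\lambda_i=-1$ do not lie over $x.$ The coordinate ring of this fiber is $k[\mu_1,...,\mu_r].$ The $\mu_i$ have weight $-2,$ and $\Ga$ acts trivially. By the graded Nakayama lemma, the sections of $\Lambda^t({\cal Q}(-2))$ on this fiber have weights $\leq0.$ By (C), the group $H^q_G$ of the restriction of $(\Lambda^t{\cal Q})(m)$ to the conic vanishes unless $m+2t+q\leq0.$ If it does not vanish, it contributes to $\overline\TT_*$ in degree
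$$-2m-t-q\geq q+3t.$$
Hence $\overline\TT_n=0$ for $n<0.$

A contribution to degree $2$ has $t=0$ and $(q,m)=(2,-2)$ or $(0,-1).$ The first one is the weight $-4$ part of $H^2(\Ga,k).$ It vanishes, since for odd $p$ the cochain $(c_1,c_2)\mapsto c_1c_2$ is a multiple of the coboundary of $c\mapsto c^2.$ The second one is spanned by $\mu_1,...,\mu_r.$ These are restrictions of invariant sections of $\cO_\cZ(-1),$ which define classes in the hyperhomology of $D_0,$ and hence in $\TT_2.$ So $\TT_2\to\overline\TT_2$ is onto.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
By Lemma \ref{l-nil}, all powers of $\Delta$ are injective on $\TT_5.$ By Lemma \ref{l-ss}, $\TT_5=0.$ Now apply Lemma \ref{l-reduce}. $\Box$\vskip 0.08in

\noindent{\bf Proof of Theorem \ref{th2}:}
By Lemmas \ref{l-triv} and \ref{l-Sprime}, it is enough to show that $S'$ has no $p$-torsion. The terms of the integral complex (\ref{e-complex}) are direct sums of direct summands of localized modules $(M_2^{\otimes t}\otimes\cO)^G.$ So by (A) their formation commutes with base change. By Theorem \ref{main} and faithful flatness, (\ref{e-complex}) is exact at $E^G$ modulo $p.$

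Suppose that $pf=s(e)$ with $f\in Q$ and $e\in E^G.$ Then $e$ is a cycle modulo $p,$ so $e=e_0+pe_1,$ where $e_0$ is a boundary. Hence $pf=ps(e_1).$ Since $Q$ is torsion free, $f=s(e_1),$ and $f$ is zero in $S'.$ $\Box$\vskip 0.08in

\noindent{\bf Proof of Theorem \ref{th1}:}
Since $M$ is non-Haken, every action of $\pi$ on a tree has a fixed point, see \cite{CS}. By \cite[Ch.~I, Prop.~22]{Se}, the traces of any representation of $\pi$ in $SL_2$ over any field are integral over $\Z.$ Apply this to the characters given by the minimal primes of $S.$ We see that the finitely generated algebra $S$ is integral over $\Z,$ so it is a finitely generated $\Z$-module. Therefore all points of $\Spec S/pS$ are isolated, for all $p.$ By Theorem \ref{th2}, $S\otimes\Z_M$ is torsion free, and hence it is free of rank $\dim_\C S\otimes\C=\nu(M).$ $\Box$\vskip 0.08in

\noindent{\bf Proof of Theorem \ref{th3}:}
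By Barrett's isomorphism $A\mapsto-A$ \cite{Ba}, we may assume that $\epsilon=-1.$ Put $\nu=\nu(M)$ and $S_\ell=\cS(M,\Z[A^{\pm1}],A)/(A+1)^\ell.$ This module has a finite filtration by quotients of $S_1\simeq S,$ so it is finitely generated over $\Z.$

We claim that its rank is $\ell\nu.$ We use \cite[Thm.~3.4, Props.~4.1 and 4.3]{De}, applied to all points of the finite character scheme of $M.$ These results say the following. For all large primes $p$ and a primitive $2p$-th root of unity $\zeta,$ the module $\cS(M,R,\zeta)$ is free of rank $\nu,$ where $R$ is the localization, at a prime over $p,$ of the ring of integers of a suitable number field containing $\zeta.$ By faithful flatness, the same holds for $R=\Z[\zeta]_{(\zeta+1)}.$ For $p>\ell$ this ring has the quotient $R/(\zeta+1)^\ell=\F_p[A]/(A+1)^\ell.$ Hence $S_\ell\otimes\F_p$ has dimension $\ell\nu$ for all large $p,$ which proves the claim.

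By Theorem \ref{th1}, there are $\nu$ elements of $\cS(M,\Z_M[A^{\pm1}],A)$ which map to a basis of $S_1\otimes\Z_M.$ They define a surjection
$$\bigl(\Z_M[A]/(A+1)^\ell\bigr)^\nu\to S_\ell\otimes\Z_M$$
for every $\ell.$ Its source is free over $\Z_M$ and has the same rank as its target, so it is an isomorphism. The statement about the completion follows by passing to the limit. $\Box$

\end{document}
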